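# Four-photon production at muon colliders in the Randall–Sundrum model with a scalar unparticle: upper limits and a graviton–radion signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the four-photon signal of the Higgs boson $h$ and the radion $\phi$ can be at a multi-TeV muon collider, in the Randall–Sundrum model with a scalar unparticle. The cross-sections are obtained in closed form for any mixing angle and longitudinal beam polarization, with the whole Kaluza–Klein graviton tower summed. For the channels proposed by Giang, Soa and Dung we derive an upper limit that is independent of the unparticle dimension and scale, the mixing angle, the graviton masses and the curvature. For unpolarized beams at 10 TeV it is 0.13 ab, about one event in $10\ \mathrm{ab}^{-1}$. Production of the scalar together with the lightest graviton excitation evades this limit. On the second graviton resonance its four-photon cross-section is $6.2\times10^{-4}\,\bar B/s$, where $\bar B$ is a mixing-weighted diphoton branching ratio and all other parameters cancel. At the same energy and luminosity this gives about 34 events for $m_\phi=110$ GeV and $\xi=1/6$, and up to 55 events when the two scalars are close in mass.

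## I. Introduction

The discovery of the Higgs boson [1] left the hierarchy between the weak and Planck scales unexplained. The Randall–Sundrum (RS) model generates it from a warped fifth dimension, with the Standard Model (SM) on the infrared brane [2]. The model predicts a radion, which can mix with the Higgs boson and has anomalous couplings to photons and gluons [3–5]. It also predicts a tower of Kaluza–Klein (KK) gravitons $G_n$ [6].

A scale-invariant sector, or unparticle [7], is another possible source of photons. Large four-photon rates from unparticle self-interactions were proposed in Ref. [8] and were strongly limited for hadron colliders in Ref. [9]. For muon colliders, Giang, Soa and Dung [10] combined the RS scalars with a scalar unparticle. They studied four photons from $hh$, $\phi\phi$, $Zh$ and $Z\phi$, and reported cross-sections as large as $4.8\times10^4$ fb, with a maximum in the radion mass at 125 GeV. Graviton exchange was not included. It has since been added for other final states [11].

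Graviton decay to two radions and then to four photons was studied for the LHC in Ref. [12], and graviton self-couplings in Ref. [13]. The work closest to our amplitudes is Ref. [14]. It treats the annihilation of brane dark matter into two radions or into a graviton and a radion, together with the related decay widths, using numerically computed modes. We also use three earlier ideas: the Bessel-function sum for exchange between brane fields [15], the matrix treatment of coupled channels and overlapping widths [16], and the link between $h\to\mu^+\mu^-$ and $\mu^+\mu^-\to hh$, known for contact operators [17].

In this work we obtain three results which, to our knowledge, are new:

- closed forms for the full tower in the radion channels, Eqs. (11) and (12);
- an upper limit over the parameter space for the four-photon channels of Ref. [10], Eq. (20), which rules out the rates reported there;
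- a four-photon signal up to about forty times larger than that limit, Eqs. (23) and (25).

Section II gives the couplings, Section III the cross-sections, and Section IV the conclusions. The vertices and sums are derived in Appendices A and B.

## II. The Higgs–radion mixing, the scalar unparticle and the graviton tower

Let $k$ be the curvature, and define
$$\bar k=ke^{-k\pi r_c},\quad c=k/\bar M_{Pl},\quad \Lambda_\pi=\bar k/c,\quad \Lambda_\phi=\sqrt6\,\Lambda_\pi,\quad \gamma=v/\Lambda_\phi,$$
with $v=246$ GeV. The graviton masses are $m_n=x_n\bar k$, where $J_1(x_n)=0$, $x_1=3.8317$ and $x_2=7.0156$. The metric is mostly plus.

We work at Born level, with graviton widths resummed and the final particles treated as narrow. We take $m_1\gg v,m_\phi$ and neglect the back-reaction and heavy modes of the stabilizing field. We require $\sqrt s\le\Lambda_\pi$, the usual range of the effective theory. For $\sqrt s\ge7$ TeV this implies $\gamma<0.015$, so corrections of order $\gamma$ are dropped in production amplitudes. The mixing angle is kept arbitrary.

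### II.1 The Higgs–radion mixing

The quadratic Lagrangian is [4, 5]
$$\mathcal L=-\tfrac12(\partial h_0)^2-\tfrac12(1+6\xi\gamma^2)(\partial\phi_0)^2-6\xi\gamma\,\partial h_0\!\cdot\!\partial\phi_0-\tfrac12m_{h_0}^2h_0^2-\tfrac12m_{\phi_0}^2\phi_0^2 . \tag{1}$$
We write $h_0=\sum_X a_XX$ and $\phi_0=\sum_X w_XX$, with $X=h,\phi$. At leading order in $\gamma$, the vectors $(a_X)$ and $(w_X)$ are orthonormal.

Equal physical masses would require the diagonal mass matrix to be proportional to the kinetic matrix. The point $m_\phi=m_h$, $\xi=1/6$ used in the tables of Ref. [10] therefore does not belong to the model, as is known from Refs. [4, 5].

The state $X$ couples to fermions and massive vectors with strength $a_X+\gamma w_X\equiv\gamma w_Xg_X$ relative to the SM. The field equation of $h_0$ gives
$$g_X=1+\frac{6\xi m_X^2}{m_{h_0}^2-m_X^2}. \tag{2}$$
With the trace anomaly included, the $\gamma\gamma$ and $gg$ amplitudes are proportional to $g_XF_\gamma+11/3$ and $g_XF_g+7$ [3, 5]. Here $F_\gamma=F_1(\tau_W)+\frac43F_{1/2}(\tau_t)$ and $F_g=-\frac12F_{1/2}(\tau_t)$. The loop functions are the standard ones, with $F_1\to7$ and $F_{1/2}\to-4/3$ for heavy loop particles.

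Let $B_\gamma$, $B_g$ and $B_0$ be the branching ratios of a SM Higgs boson of mass $m_X$ into $\gamma\gamma$, $gg$ and the tree-level channels. Put $p=11/(3F_\gamma)$ and $q=7/F_g$. Then $B_X=\mathrm{Br}(X\to\gamma\gamma)$ satisfies
$$\frac{B_X}{1-B_X}=\frac{B_\gamma|g_X+p|^2}{B_0\,g_X^2+B_g|g_X+q|^2}. \tag{3}$$
Any further decay channel lowers $B_X$. Since $g_X+p=(1-p/q)g_X+(p/q)(g_X+q)$, the Cauchy–Schwarz inequality gives, for every $\xi$ and $\Lambda_\phi$,
$$\frac{B_X}{1-B_X}\le B_\gamma\left(\frac{|1-p/q|^2}{B_0}+\frac{|p/q|^2}{B_g}\right). \tag{4}$$

At 125 GeV we have $F_\gamma=6.49$, $F_g=0.69$ and $(B_\gamma,B_g,B_0)=(2.27\times10^{-3},\,0.082,\,0.914)$ [18]. The bracket is then 1.01, so the anomalous couplings cannot raise $B_X$ appreciably above its SM value.

We write $B_*=\max(B_h,B_\phi)$. Since $B_\gamma$ peaks near 125 GeV, we use $B_*=2.3\times10^{-3}$ in numerical limits.

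### II.2 The scalar unparticle

The interactions are those of Ref. [10],
$$\mathcal L_U=\left[y\,\bar\mu\mu+\kappa_h\left(H^\dagger H-\tfrac12v^2\right)+\tfrac12\kappa_\phi\phi_0^2\right]O_U , \tag{5}$$
with $y=\lambda_{\mu\mu}\Lambda_U^{1-d_U}$, $\kappa_X=\lambda_{XX}\Lambda_U^{2-d_U}$ and $1<d_U<2$. The subtraction removes the tadpole, as a scale-invariant propagator requires. That propagator is [7]
$$D(s)=\frac{A_{d_U}}{2|\sin\pi d_U|}\,s^{d_U-2}e^{-i\pi d_U},\qquad A_{d}=\frac{16\pi^{5/2}\,\Gamma(d+\frac12)}{(2\pi)^{2d}\,\Gamma(d-1)\Gamma(2d)} . \tag{6}$$

The operator that produces $hh$ also contains the term $\kappa_hv\,h_0O_U$, which contributes to $h\to\mu^+\mu^-$. Let $R_\mu$ be the ratio $\Gamma(h\to\mu\mu)/\Gamma(h\to ZZ^*)$ divided by its SM value. The mixing factor $a_h$ cancels in this ratio. With the amplitude taken to order $y\kappa_h$,
$$R_\mu=\left|1-t\,e^{-i\pi d_U}\right|^2,\qquad t=\frac{y\kappa_hv^2|D(m_h^2)|}{m_\mu}. \tag{7}$$

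The measured signal strength is $1.19\pm0.43$ [19], and we take $R_\mu\le9/4$. Solving Eq. (7) for $t$ gives
$$|t|\le|\cos\pi d_U|+\sqrt{\tfrac94-\sin^2\pi d_U}\le\tfrac52 . \tag{8}$$
For comparison, the benchmark of Ref. [10], with $\lambda=1$, $\Lambda_U=1$ TeV and $d_U=1.1$, corresponds to $|t|\simeq1.6\times10^4$.

### II.3 The graviton tower

For transverse traceless gravitons, Appendix A gives
$$\mathcal L_G=\frac1{\Lambda_\pi}\sum_nG_n^{\mu\nu}\left(T_{\mu\nu}+r_n\,\partial_\mu\phi_0\partial_\nu\phi_0\right)-\frac{3\bar k^2\phi_0}{\Lambda_\phi}\sum_{n,m}b_{nm}G_n^{\mu\nu}G_{m\,\mu\nu},$$
$$r_n=\frac8{x_n^2},\qquad b_{nn}=\frac{x_n^2}3,\qquad b_{nm}=\frac{8x_n^2x_m^2}{(x_n^2-x_m^2)^2}\quad(n\ne m). \tag{9}$$
Here $T_{\mu\nu}$ is the brane stress tensor, which contains $\partial_\mu h_0\partial_\nu h_0$.

Put $x=\sqrt s/\bar k$ and $\Delta_m=(x_m^2-x^2)^{-1}$. The three sums we need are evaluated in Appendix B:
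$$S=\sum_n\frac1{x_n^2-x^2}=\frac{J_2(x)}{2xJ_1(x)}, \tag{10}$$
$$S_\phi=\sum_n\frac{r_n}{x_n^2-x^2}=\frac{8S-1}{x^2}, \tag{11}$$
$$S_m=\sum_n\frac{b_{nm}}{x_n^2-x^2}=x_m^2\Delta_m-8x_m^4\Delta_m^3+8x_m^2x^2\Delta_m^2\,S . \tag{12}$$

In units of $m_n^3/(960\pi\Lambda_\pi^2)$, the width of $G_n$ is 1 for a real scalar, 3 for a Weyl fermion and 12 for a gauge field [20]. The SM total is $N=4+3\cdot45+12\cdot12=283$. If the unparticle sector also couples to the gravitons, $N$ increases and our upper limits become stronger. Numerical values below use $N=283$.

All modes couple equally to the brane. By the optical theorem, brane loops therefore add the same absorptive term $-i\epsilon\bar k^2$ to every entry of the graviton squared-mass matrix, where
$$\epsilon=\frac{Nc^2x^4}{960\pi}. \tag{13}$$
Each insertion contributes a factor $i\epsilon S$. Summing the geometric series multiplies every amplitude sourced on the brane by $(1-i\epsilon S)^{-1}$. This remains valid when the resonances overlap. The dispersive part of the loop is neglected, like other radiative corrections.

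## III. The production of four photons

Let $P_-$ and $P_+$ be the helicity polarizations of the two beams. Equal and opposite helicities occur with weights $(1\pm P_-P_+)/2$. For a two-body final state with momentum $\vec k_1$ and scattering angle $\psi$,
$$\frac{d\sigma}{d\cos\psi}=\frac{\beta|M|^2}{32\pi s},\qquad\beta=\frac{2|\vec k_1|}{\sqrt s},$$
with a further factor $1/2$ for identical particles.

The unparticle couples to equal helicities. For $m_\mu\to0$ the gravitons couple only to opposite helicities, so the two contributions do not interfere.

With $j^\mu=\bar v(p_2)\gamma^\mu u(p_1)$, the graviton source is $T^{\mu\nu}=\frac14[j^\mu(p_1-p_2)^\nu+(\mu\leftrightarrow\nu)]$. In the centre-of-mass frame $\vec j=\sqrt s\,(1,\pm i,0)$ up to a phase, so
$$T^{0\mu}=0,\qquad T^{ab}=\tfrac s2\,e^{ab}_{\pm1}. \tag{14}$$
Here $e_{\pm1}$ is the unit spin-2 tensor with projection $\pm1$ on the beam axis. This source is conserved and traceless, so the numerator of each graviton propagator leaves it unchanged.

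### III.1 The $\mu^+\mu^-\to hh/h\phi/\phi\phi\to\gamma\gamma\gamma\gamma$ collisions

For a pair $XX'$ define
$$\kappa_{XX'}=a_Xa_{X'}\kappa_h+w_Xw_{X'}\kappa_\phi,\qquad S_{XX'}=a_Xa_{X'}S+w_Xw_{X'}S_\phi .$$
Using $|\bar vu|=\sqrt s$ and $|e^{ab}_{\pm1}k_{1a}k_{1b}|=|\vec k_1|^2|\sin\psi\cos\psi|$, the unparticle and graviton amplitudes are
$$|M_U|=\sqrt s\,|y\kappa_{XX'}D(s)|,\qquad |M_G|=\frac{c^2x^4\beta^2}{4}\left|\frac{S_{XX'}\sin\psi\cos\psi}{1-i\epsilon S}\right| . \tag{15}$$
Integration over the angle gives
$$\sigma^U_{XX'}=(1+P_-P_+)\frac{\beta\,|y\kappa_{XX'}D(s)|^2}{32\pi(1+\delta_{XX'})}, \tag{16}$$
$$\sigma^G_{XX'}=\sigma_0\,\frac{2\beta^5}{1+\delta_{XX'}}\,\frac{\epsilon^2S_{XX'}^2}{1+\epsilon^2S^2},\qquad \sigma_0=(1-P_-P_+)\frac{120\pi}{N^2s}. \tag{17}$$

Both scalars must decay to photons. The four-photon cross-section therefore carries the factor $B_XB_{X'}$, in place of the factor $2B_X$ used in Ref. [10]. We now bound the sum over the three pairs.

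**i) Unparticle exchange.** By orthonormality, the sum of $\kappa_{XX'}^2/(1+\delta_{XX'})$ over the three pairs is $(\kappa_h^2+\kappa_\phi^2)/2$. Using $\beta\le1$ and eliminating $y\kappa_h$ with Eq. (7), we find
$$\sum\sigma^U\le(1+P_-P_+)\left(1+\frac{\kappa_\phi^2}{\kappa_h^2}\right)\frac{m_\mu^2t^2}{64\pi v^4}\left(\frac{m_h^2}{s}\right)^{4-2d_U}. \tag{18}$$
The scale $\Lambda_U$ has dropped out, and $m_\mu^2/(64\pi v^4)=5.9\times10^{-3}$ fb.

We assume $|\kappa_\phi|\le|\kappa_h|$, which includes the equal couplings of Ref. [10]. Equation (8) then bounds the right side by $0.074\,(1+P_-P_+)$ fb for every $d_U$. Ordinary Higgs and radion exchange add only terms of order $m_X^2/s$ and $\gamma^2$ to $t(m_h^2/s)^{2-d_U}$, and do not affect this number.

The same number holds if the spectrum has a gap $M$, so that $D(s)\to D(s-M^2)$ [21], provided $2M^2\le s$. In that case the propagator is still no larger at $s$ than at $m_h^2$, and $|t|\le5/2$ holds for any phase.

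**ii) Graviton exchange.** The same orthonormality gives
$$\sum\sigma^G\le\sigma_0\,\frac{\epsilon^2S^2+\epsilon^2S_\phi^2}{1+\epsilon^2S^2}.$$
The first term of the fraction is at most 1. For the second there are two cases.

For $x<x_1$, all terms in Eqs. (10) and (11) are positive and $r_n\le r_1$. Hence $0<S_\phi\le r_1S$, and the second term is at most $r_1^2=0.297$.

For $x\ge x_1$, we use Eq. (11) and the inequality $(8\epsilon S-\epsilon)^2\le(64+\epsilon^2)(1+\epsilon^2S^2)$. The second term is then at most
$$\frac{64+\epsilon^2}{x^4}\le r_1^2+\left(\frac{Ns}{960\pi\Lambda_\pi^2}\right)^2\le0.297+0.009 .$$

In both cases, for every $c$, $m_1$ and mixing angle,
$$\sum\sigma^G\le1.31\,\sigma_0 . \tag{19}$$
This bound is essentially optimal. At $\sqrt s=m_1$, Eq. (17) gives $1.297\,\sigma_0$ for $\beta\to1$.

**iii) The limit.** Combining the two bounds,
$$\boxed{\ \sigma(hh,h\phi,\phi\phi\to4\gamma)\le B_*^2\left[\frac{6.2\times10^{-3}}{s}(1-P_-P_+)+0.074\ \mathrm{fb}\,(1+P_-P_+)\right].\ } \tag{20}$$
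For unpolarized beams at 10 TeV this is 0.13 ab, or 1.3 events at the design luminosity of $10\ \mathrm{ab}^{-1}$ [22]. The unparticle accounts for at most 0.004 events. Polarization gains at most a factor of two.

### III.2 The $\mu^+\mu^-\to Zh/Z\phi\to\gamma\gamma\gamma\gamma$ collisions

By the Landau–Yang theorem [23], an on-shell massive particle of spin one cannot decay into two photons. Hence
$$\sigma(\mu^+\mu^-\to ZX)\,\mathrm{Br}(Z\to\gamma\gamma)\,B_X=0 \tag{21}$$
for any anomalous $\gamma ZX$ coupling. The tabulated figure for $\mathrm{Br}(Z\to\gamma\gamma)$ is an experimental upper limit and cannot be used as a rate. Equation (20) therefore covers every four-photon channel of Ref. [10].

### III.3 The $\mu^+\mu^-\to G_mh/G_m\phi\to\gamma\gamma\gamma\gamma$ collisions

A graviton in place of the $Z$ boson does decay into two photons, with
$$\mathrm{Br}(G_1\to\gamma\gamma)=\frac{12}{N+r_1^2}=4.24\%.$$
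Only one small factor $B_X$ then remains.

The action of a massless fermion is Weyl invariant, so the radion can be scaled out of it completely. This removes the $t$-channel, $u$-channel and contact diagrams, and leaves only the $s$-channel tower.

Let $\omega=E_G/m_m$, where $E_G$ is the graviton energy. A longitudinal polarization vector has spatial part $\omega\hat k_1$. The traceless spatial part of the graviton tensor of helicity $\lambda$ is therefore $\eta_\lambda$ times a unit tensor, with
$$\eta_{\pm2}=1,\qquad\eta_{\pm1}=\omega,\qquad\eta_0=\tfrac13(2\omega^2+1).$$
Equations (9), (12) and (14) give
$$|M_\lambda|=\frac{\sqrt6}{2}\,c^2x^2\left|\frac{w_XS_m}{1-i\epsilon S}\right|\,\eta_\lambda\,\big|d^{\,2}_{\pm1,\lambda}(\psi)\big| , \tag{22}$$
where $d^{\,2}$ is the spin-2 Wigner function. Each squared Wigner function integrates to $2/5$, so
$$\sigma_{G_mX}=\sigma_0\,w_X^2\,\frac{72\,\beta Y}{x^4}\,\frac{\epsilon^2S_m^2}{1+\epsilon^2S^2},\qquad Y=2+2\omega^2+\frac{(2\omega^2+1)^2}{9}. \tag{23}$$
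With Eqs. (10) and (12), this gives the cross-section on and off resonance. Its main consequences are as follows.

**i) A check at high energy.** For large $x$ away from the poles, $S_m\to-x_m^2/x^2$, $S_\phi\to-1/x^2$ and $\eta_0\to x^2/(6x_m^2)$. The tree amplitudes for $\phi_0\phi_0$ in Eq. (15) and for a helicity-zero $G_m$ with $\phi_0$ in Eq. (22) then both tend to $s|\sin\psi\cos\psi|/(4\Lambda_\pi^2)$. This agrees with the gravitational equivalence theorem [24] and tests the relative normalization of $r_n$ and $b_{nm}$.

**ii) The second resonance.** At $\sqrt s=m_2=1.831\,m_1$, the last fraction in Eq. (23) equals $b_{21}^2$ for any $c$. Neglecting $m_X^2/s$, we have
$$b_{21}=4.847,\quad\beta=1-\frac{x_1^2}{x_2^2}=0.7017,\quad\omega=\frac{x_1^2+x_2^2}{2x_1x_2}=1.1886,\quad Y=6.451,$$
and therefore
$$\nu\equiv\frac{72\,\beta Yb_{21}^2}{x_2^4}=3.16 . \tag{24}$$

Comparison with Eq. (17) shows that $\nu$ is the width for $G_2\to G_1X$, summed over $X$, in the units of Section II.3. We include the bulk decays in the total width by replacing $N$ in $\sigma_0$ with $N+\nu+r_2^2=286.2$. This gives $\sum_X\sigma_{G_1X}=1.455\times10^{-2}(1-P_-P_+)/s$, and
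$$\boxed{\ \sigma(G_1h,G_1\phi\to4\gamma)=6.16\times10^{-4}\,(1-P_-P_+)\,\frac{\bar B}{s},\qquad\bar B=w_h^2B_h+w_\phi^2B_\phi .\ } \tag{25}$$

**iii) Dependence on the mixing.** At 110 GeV we have $F_\gamma=6.09$, $F_g=0.68$ and $(B_\gamma,B_g,B_0)\simeq(1.95\times10^{-3},\,0.08,\,0.92)$ [18]. For $\xi=0$, Eqs. (2) and (3) give $\bar B\simeq4.5\times10^{-4}$. For $\xi=1/6$ they give $g_\phi=4.43$ and $\bar B\simeq1.4\times10^{-3}$.

As $m_\phi$ approaches $m_h$ at fixed $\xi\neq0$, $|g_\phi|$ grows and both states decay like the SM Higgs boson, so $\bar B$ approaches $2.3\times10^{-3}$. There is thus an enhancement near 125 GeV, and Eq. (4) limits it to a factor of about five over the unmixed case.

**iv) Numerical values.** Table 1 lists the results. A 10 TeV collider on the second resonance corresponds to $m_1=5.46$ TeV. This lies above the dilepton limits, which range from 2.5 TeV at $c=0.01$ to 4.8 TeV at $c=0.1$ [25]. For $c\le0.1$ we also have $\Lambda_\pi\ge14$ TeV, so the condition $\sqrt s\le\Lambda_\pi$ is met.

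With $10\ \mathrm{ab}^{-1}$, the last three rows give about 11, 34 and 55 events. In each event one photon pair reconstructs $m_1$ and the other reconstructs $m_X$.

**Table 1.** Four-photon cross-sections in ab for unpolarized beams, from Eqs. (20), (21) and (25). The $G_1X$ rows assume $m_2=\sqrt s$.

| $\sqrt s$ (TeV) | 7 | 8 | 10 | 13 | 14 |
|---|---|---|---|---|---|
| $Zh$, $Z\phi$ | 0 | 0 | 0 | 0 | 0 |
| Scalar pairs, unparticle only (limit) | 0.0004 | 0.0004 | 0.0004 | 0.0004 | 0.0004 |
| Scalar pairs, all exchanges (limit) | 0.26 | 0.20 | 0.13 | 0.076 | 0.066 |
| $G_1X$, $m_\phi=110$ GeV, $\xi=0$ | 2.2 | 1.7 | 1.1 | 0.64 | 0.55 |
| $G_1X$, $m_\phi=110$ GeV, $\xi=1/6$ | 6.9 | 5.2 | 3.4 | 2.0 | 1.7 |
| $G_1X$, $\bar B=2.3\times10^{-3}$ | 11 | 8.6 | 5.5 | 3.3 | 2.8 |

## IV. Conclusion

We have obtained closed-form cross-sections for four-photon production through the Higgs boson and the radion at muon colliders, including the scalar unparticle and the complete graviton tower. Under the stated assumptions, scalar pairs and $Z$-associated production together give at most about one event at an unpolarized 10 TeV collider. No choice of $d_U$, $\Lambda_U$, mixing angle or graviton spectrum changes this. Production of the scalar with the first KK graviton gives tens of events on the second resonance, at a rate fixed by $s$ and $\bar B$ alone.

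These numbers are Born-level signal counts, and we have not estimated a discovery significance. That would require backgrounds, initial-state radiation and detector response. Two experimental conditions matter in particular. The beam energy spread must be smaller than $\Gamma_2/m_2\simeq4.7c^2$. The detector must also separate the two photons from the scalar, whose opening angle can be as small as 0.06 rad at 10 TeV. Above $\sqrt s=2m_1$, graviton pairs [13] provide a further four-photon channel with no scalar, which we have not treated.

## Appendix A: Graviton–radion vertices

We use the standard radion parametrization [4, 26],
$$ds^2=e^{2W}\hat g_{\mu\nu}dx^\mu dx^\nu+\ell^2dz^2,\qquad e^W=\frac{\bar k\,e^{F}}{kz},\qquad\ell=\frac{1-2F}{kz},\qquad F=\frac{z^2\phi_0}{\Lambda_\phi}.$$
The infrared brane is at $z=1$, and the ultraviolet brane is at $z=\bar k/k\to0$. We set $\hat g=\exp(\mathsf h)$ with $\mathsf h_{\mu\nu}$ transverse and traceless, so that $\det\hat g=-1$. The cosmological and tension terms are then independent of $\mathsf h$.

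The rest of the action, including the boundary term, is
$$\frac{M_5^3}{2}\int d^4x\,dz\;\ell e^{4W}\left[R_4+\mathcal K^2-\mathcal K_{\mu\nu}\mathcal K^{\mu\nu}\right],$$
where $M_5^3=2k\bar M_{Pl}^2$ on the interval and $\mathcal K_{\mu\nu}$ is the extrinsic curvature. With a prime denoting $\partial_z$,
$$R_4=e^{-2W}\left[\hat R-6\hat\Box F-6(\partial F)^2\right],\qquad\mathcal K^2-\mathcal K_{\mu\nu}\mathcal K^{\mu\nu}=\frac{12W'^2-\frac14\mathrm{tr}(\hat g^{-1}\hat g')^2}{\ell^2}.$$
The terms that depend on $\hat g$ are therefore
$$\mathcal L=\Lambda_\pi^2\int_0^1\frac{dz}{z^3}\left\{(1-2F)e^{2F}\left[\hat R-6\hat\Box F-6(\partial F)^2\right]-\frac{\bar k^2e^{4F}}{4(1-2F)}\mathrm{tr}(\hat g^{-1}\hat g')^2\right\}. \tag{A1}$$

Now $(1-2F)e^{2F}=1+O(F^2)$, $\hat R$ has no term linear in $\mathsf h$, and $\hat\Box F$ is a total derivative. Through cubic order, omitting the $\mathsf h^3$ and $F^3$ terms,
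$$\mathcal L=\Lambda_\pi^2\int_0^1\frac{dz}{z^3}\left\{-\tfrac14(\partial\mathsf h)^2-\tfrac14\bar k^2(1+6F)\,\mathsf h'^2-6(\eta^{\mu\nu}-\mathsf h^{\mu\nu})\partial_\mu F\partial_\nu F\right\}. \tag{A2}$$
The radion is canonically normalized for $\Lambda_\phi^2=6\Lambda_\pi^2$. The brane adds the term $\frac12\mathsf h^{\mu\nu}(1)T_{\mu\nu}$.

We expand $\mathsf h=(2/\Lambda_\pi)\sum_nG_nf_n(z)$, where
$$f_n=\frac{z^2J_2(x_nz)}{J_2(x_n)},\qquad f_n'=\frac{x_nz^2J_1(x_nz)}{J_2(x_n)},\qquad\int_0^1\frac{dz}{z^3}f_nf_m=\tfrac12\delta_{nm}.$$
This yields the Lagrangian (9) with
$$r_n=2\int_0^1zf_n\,dz,\qquad b_{nm}=\frac{2x_nx_m}{J_2(x_n)J_2(x_m)}\int_0^1z^3J_1(x_nz)J_1(x_mz)\,dz .$$

The first integral is $2J_3(x_n)/(x_nJ_2(x_n))$. It equals $8/x_n^2$ because $J_3(x)=4J_2(x)/x-J_1(x)$.

For $n=m$, the identity $\int u^3J_1^2\,du=u^4(J_1^2+J_2^2)/6$ gives $b_{nn}=x_n^2/3$. This means that $m_n$ scales as $1+\phi_0/\Lambda_\phi$, as every infrared mass must.

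For $n\ne m$, we start from Lommel's integral [27],
$$\int_0^1zJ_1(x_mz)J_1(xz)\,dz=x_mJ_2(x_m)J_1(x)\Delta_m .$$
We apply the operator $-(\partial_x^2+x^{-1}\partial_x-x^{-2})$, which multiplies the integrand by $z^2$, and set $x=x_n$. Using $J_1(x_n)=0$ and $J_1'(x_n)=-J_2(x_n)$, we obtain
$$\int_0^1z^3J_1(x_nz)J_1(x_mz)\,dz=\frac{4x_nx_mJ_2(x_n)J_2(x_m)}{(x_n^2-x_m^2)^2}.$$
This completes the derivation of Eq. (9).

## Appendix B: Sums over the tower

The logarithmic derivative of $J_1(x)=\frac x2\prod_n(1-x^2/x_n^2)$ gives Eq. (10), and in particular $S(0)=1/8$. Equation (11) follows from
$$\frac{1}{x_n^2(x_n^2-x^2)}=\frac1{x^2}\left(\frac1{x_n^2-x^2}-\frac1{x_n^2}\right).$$

For Eq. (12) we need the constants $C_j=\sum_{n\ne m}(x_n^2-x_m^2)^{-j}$ with $j=1,2$. The Bessel recurrences imply
$$4x^2\left(\frac{dS}{dx^2}-S^2\right)=1-8S .$$
We insert the expansion $S=-\zeta^{-1}+C_1+C_2\zeta+\dots$, where $\zeta=x^2-x_m^2$. The orders $\zeta^{-1}$ and $\zeta^0$ give
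$$C_1=\frac1{x_m^2},\qquad C_2=\frac1{12x_m^2}-\frac1{x_m^4}. \tag{B1}$$

For $n\ne m$, partial fractions in $x_n^2$ give
$$\frac{b_{nm}}{x_n^2-x^2}=8x_m^2\left[x^2\Delta_m^2\left(\frac1{x_n^2-x^2}-\frac1{x_n^2-x_m^2}\right)+\frac{x_m^2\Delta_m}{(x_n^2-x_m^2)^2}\right].$$
All the series converge absolutely. Summing over $n\neq m$ and adding the diagonal term,
$$S_m=8x_m^2\left[x^2\Delta_m^2(S-\Delta_m-C_1)+x_m^2\Delta_mC_2\right]+\tfrac13x_m^2\Delta_m .$$
Substituting Eq. (B1) and $x^2=x_m^2-\Delta_m^{-1}$ gives Eq. (12).
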